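\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb}

\newcommand{\geff}{g_{\rm eff}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\csch}{\operatorname{csch}}
\newcommand{\fp}{\operatorname{fp}\!\int_0^\infty\!}
\newcommand{\sumint}{\sum\!\!\!\!\!\!\!\!\int}

\title{The asymptotic quark mass and the entropy of hot QCD at large $N_f$:\\
Analytic momentum dependence through order $g^5$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the quasiparticle expression for the entropy of hot QCD, quarks enter through their momentum-dependent asymptotic thermal mass. This mass is known analytically to order $g^3$. Beyond that order it has been obtained only numerically, even in the limit of large flavor number $N_f$. We derive a light-cone sum rule that holds in this limit at any momentum and to all orders in the coupling. From it we calculate the complete terms of order $g^4\ln g$, $g^4$ and $g^5$ as explicit functions of $k/T$, and we sum all odd orders in closed form. At the scale of fastest apparent convergence, hard-thermal-loop resummation turns out to give the $g^4\ln g$ and $g^5$ terms exactly, and we find the $g^4$ term that it misses. We also obtain every odd order of the large-$N_f$ entropy, which completes its expansion through order $g^7$.
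\end{abstract}

\section*{Introduction}

The $\Phi$-derivable two-loop approximation expresses the entropy of hot QCD through the spectral properties of dressed quarks and gluons \cite{BIR}. It becomes exact to order $N_f^0$ when $N_f\to\infty$ at fixed $\geff^2=g^2N_f/2$, a limit in which the pressure is a sum of ring diagrams \cite{Largenf}. For $N_c$ colors and massless quarks at zero chemical potential, the interaction part of the quark entropy is then
\begin{equation}\label{Sq}
{\cal S}_q=-\frac{N_cN_f}{\pi^2}\int_0^\infty\! dk\,k\,\frac{\partial f(k)}{\partial T}\,M_\infty^2(k),
\qquad M_\infty^2(k)=2k\re\Sigma_+(k_0=k).
\end{equation}
Here $\Sigma$ contains one free quark propagator and one gluon propagator dressed by the full quark loop. We write $f$ and $n$ for the Fermi and Bose distributions.

Blaizot, Ipp, Rebhan and Reinosa \cite{BIRR} evaluated $M_\infty^2(k)$ numerically, both exactly and with a hard-thermal-loop (HTL) gluon propagator. For a suitable renormalization scale they found good agreement, although the HTL approximation is only guaranteed to order $g^3$.

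Analytic results have remained at that order. The weighted average of the $g^3$ term was obtained in \cite{BIR}, and Caron-Huot \cite{CH1} showed that this term is independent of the hard momentum (see also \cite{photon}). At order $g^4$, the gluon condensate that governs the limit $k\gg T$ has been studied in the dimensionally reduced theory \cite{GMSS} and at the hard scale \cite{GSSW}. The latter calculation leaves collinear and ultraviolet divergences and does not yet determine the mass. Two-loop corrections to hard thermal loops \cite{Ekstedt,Hataei} apply to $k\ll T$, whereas (\ref{Sq}) is dominated by $k\sim T$. The total large-$N_f$ pressure is known through order $g^6$ \cite{GKV}, but it does not determine the function $M_\infty^2(k)$.

Here we calculate this function through order $g^5$ at large $N_f$. The result is Eqs.~(\ref{main})--(\ref{b}). We combine two known ideas: Caron-Huot's use of causality to deform light-cone integrals \cite{CH2}, which we apply without the eikonal approximation, and the position-space method of Arnold and Zhai \cite{AZ}.

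We set $2\pi T=1$ wherever $T$ is not shown, and use the metric $Q^2=q^2-q_0^2$. With $\bar\mu$ the $\overline{\rm MS}$ scale and $\gamma$ Euler's constant, we define
\begin{equation}
M_\infty^2=g^2C_FT^2\,\M(k),\qquad
\lambda=\frac{\geff^2(\bar\mu)}{12\pi^2}=\frac{\hat m_D^2}{(2\pi T)^2},\qquad
L=2\ln\frac{\bar\mu e^{\gamma}}{\pi T}-1 .
\end{equation}
A term $\lambda^{j/2}$ in $\M$ is counted as order $g^{2+j}$. The choice $L=0$ is the scale of fastest apparent convergence of the screening mass (FAC-m). The asymptotic gluon mass is $m^2=\lambda/2$.

As in \cite{BIRR}, a Euclidean invariant cutoff below the Landau pole is understood. Its effects lie beyond all orders in $\lambda$. With this regulator $M_\infty^2$ vanishes in the vacuum, so we may subtract from each contribution its value at $T=0$.

The gluon propagators are $G_{T,L}=1/[Q^2(1+\pi_{T,L})]$. For $q_0=i\Omega$, Eqs.~(23)--(25) of \cite{GKV} read, after the angular integration,
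\begin{equation}\label{pi}
\begin{split}
\pi_0&\equiv\tfrac23(2\pi_T+\pi_L)=2\lambda\Big(\frac53+\ln\frac{\bar\mu^2}{Q^2}\Big)+4\lambda H_0,\\
\pi_2&\equiv\tfrac23(\pi_T-\pi_L)=-2\lambda H_2,
\end{split}
\end{equation}
where the $j_l$ are spherical Bessel functions and
\begin{equation}\label{H}
H_l=\int_0^\infty\! dr\,j_l(qr)\,e^{-|\Omega|r}\,h(r),\qquad
h=\frac r6+\bar h,\qquad \bar h=\csch r-\frac1r .
\end{equation}
The retarded functions follow from $|\Omega|\to-iq_0$. The HTL approximation keeps only the term $r/6$.

\section*{Light-cone sum rule for the asymptotic mass}

For $K^2=0$ the Dirac trace gives
\begin{equation}\label{trace}
\frac{M_\infty^2}{g^2C_F}=-2\re\sumint_Q G_{\mu\nu}(Q)\,
\frac{2K^\mu K^\nu+K^\mu Q^\nu+Q^\mu K^\nu-g^{\mu\nu}K\cdot Q}{(K+Q)^2}.
\end{equation}
The sum is performed at a fermionic Matsubara frequency, which is then continued to $k_0=k+i0$. Contracting the numerator with $Q_\mu$ gives $K^\nu(K+Q)^2$. Terms of $G_{\mu\nu}$ proportional to $Q_\mu$ or $Q_\nu$ therefore leave integrands that are odd in $Q$, and they drop out.

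Let $w_{T,L}=\pi_{T,L}/(1+\pi_{T,L})$, and form $w_0$ and $w_2$ from them as in (\ref{pi}). With $u$ the four-velocity of the plasma, we may take $G_{\mu\nu}=g_{\mu\nu}G_T-u_\mu u_\nu(w_T-w_L)/q^2$. Using $2K\cdot Q=(K+Q)^2-Q^2$, we obtain
\begin{equation}\label{reduced}
\frac{M_\infty^2}{g^2C_F}=\frac{T^2}4+\re\sumint_Q\left[-\frac{w_0+w_2}{Q^2}+\frac{3w_2}{2q^2}
+\frac{w_0+w_2P_2(y/q)}{(K+Q)^2}\right],
\end{equation}
where $y=2k+q_0$ and $P_2(x)=(3x^2-1)/2$.

When the sum is written as a contour integral, the quark poles at $k_0+q_0=p=\pm|{\bf k}+{\bf q}|$ come with the factor $n(p-k_0)/2p$. For fermionic $k_0$ this equals $-f(p)/2p$. Had we continued $k_0$ before summing, we would have found $n(p-k)/2p$ instead, and all other contributions would be the same. We add this difference back and trade the angle between ${\bf k}$ and ${\bf k}+{\bf q}$ for $q$. This gives
\begin{equation}\label{sumrule}
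\M=\tfrac14+E+C ,
\end{equation}
where $T^2E$ is the sum in (\ref{reduced}) with $K$ on shell in the summand, and
\begin{equation}\label{C}
C=-\frac1{2k}\re\int d\omega\,N(\omega)I(\omega),\qquad
I(\omega)=\frac12\int_0^{4kp}\!ds\,\big[w_0+w_2P_2(y/q)\big].
\end{equation}
Here $q_0=\omega$, $p=k+\omega$, $q^2=\omega^2+s$, and $N(\omega)=n(\omega)+f(p)$. The function $N$ decreases exponentially at both ends of the real axis.

The $i0$ prescription puts the pole of $n$ and the cuts of $w_{0,2}$ on the same side of the $\omega$ path. Since only the real part is needed, we may take the path above them and use retarded functions. The gluon momentum in (\ref{C}) is $Q=p\,(1,\hat{\bf p})-K$, where $\hat{\bf p}$ is a real unit vector. If $\omega$ moves into the upper half plane at fixed $\hat{\bf p}$, the imaginary part of $Q$ is a future-directed null vector. By causality, retarded propagators are analytic under such a shift \cite{CH2}. We can therefore move the path to the line
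\begin{equation}
\Gamma:\quad \im\omega=\tfrac14 ,
\end{equation}
which lies below the first pole of $f(p)$. The $s$ integral then runs along the ray from $0$ to $4kp$. The advantage is that soft frequencies no longer occur in $C$.

To simplify $E$, take $\Omega\ge0$ and define $J_l(z)=\int_0^\infty dr\,j_l(qr)e^{-zr}$. Explicitly,
\begin{equation}
J_0(z)=\frac1q\arctan\frac qz,\qquad J_2(z)=-P_2(iz/q)J_0(z)-\frac{3z}{2q^2}.
\end{equation}
With $z=\Omega-2ik=-iy$, the angular average of $1/(K+Q)^2$ is $[J_0(z)-J_0(\Omega)]/(2ik)$. The coefficients of $w_0$ and $w_2$ in (\ref{reduced}) thus become, respectively,
\[
\frac{\im J_0(z)}{2k}-\frac1{Q^2},\qquad
-\frac{\im J_2(z)}{2k}+\frac{3[1-\Omega J_0(\Omega)]}{q^2}-\frac1{Q^2}.
\]
Their $k$-independent parts are $J_0'(\Omega)$ and $-J_2'(\Omega)$. Hence
\begin{equation}\label{E}
E=-2\pi\sum_{\Omega\in\mathbb Z}\int\!\frac{d^3q}{(2\pi)^3}\,(w_0\kappa_0-w_2\kappa_2),
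\end{equation}
with kernels of the same form as (\ref{H}),
\begin{equation}
\kappa_l=\int_0^\infty\!dr\,j_l(qr)\,e^{-|\Omega|r}\,\varphi(r),\qquad
\varphi(r)=r-\frac{\sin2kr}{2k}.
\end{equation}

Equations (\ref{sumrule}), (\ref{C}) and (\ref{E}) hold to all orders in $\lambda$. At fixed $k>0$ they show where an expansion in powers of $\lambda$ fails.

In $E$, the functions $\pi_{T,L}$ are of order $\lambda$, up to the ultraviolet logarithm, for all $\Omega\ne0$. This is also true of the static $\pi_T$, which has no HTL part and in which $\ln q$ cancels as $q\to0$. All these terms produce integer powers of $\lambda$. Only the static longitudinal term requires resummation.

In $C$, taken along $\Gamma$, the only singular region is $s\to0$. There $\pi_T=m^2/s+\lambda v(s)$, and both $v$ and $\pi_L/\lambda$ are power series in $s$ with at most one factor of $\ln s$. We can expand $w_L$ directly, while
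\begin{equation}\label{coll}
w_T=\frac{m^2}{s+m^2}-\sum_{j\ge1}(-\lambda v)^j\Big(\frac{s}{s+m^2}\Big)^{j+1}.
\end{equation}
These terms multiply a function that is smooth at $s=0$, because $|\omega|\ge\frac14$. Their integrals contain only integer powers of $\lambda$ and of $\ln\lambda$. The first term gives $m^2\ln(s_0/m^2)+O(m^4)$ on a small fixed interval $[0,s_0]$. The term $j=1$ gives $\lambda\int ds\,v+O(\lambda^2\ln^2\lambda)$. Up to $O(\lambda^2\ln^2\lambda)$ we may therefore replace $w$ by $\pi$ in $C$, provided that the $s$ integral starts at $m^2$.

In particular, all odd orders in $g$ come from the static longitudinal term of $E$.

\section*{Odd orders in the coupling}

According to (\ref{reduced}), this term is
\begin{equation}\label{static}
\frac1\pi\int_{-\infty}^\infty\!dq\left[\frac{q^2}{q^2+\Pi_L(q)}-1\right]\ell(q),\qquad
\ell(q)=\frac12+\frac{4k^2-q^2}{8kq}\ln\left|\frac{2k+q}{2k-q}\right|,
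\end{equation}
where $\Pi_L=q^2\pi_L$. To find $\Pi_L$ from (\ref{pi}) we use $j_0(x)+j_2(x)=\frac32\int_0^1dt\,(1-t^2)\cos tx$ and
\begin{equation}\label{psi}
\int_0^\infty\!dr\,\bar h(r)\,e^{-2zr}=\ln z-\psi(\tfrac12+z).
\end{equation}
The result is
\[
\frac{\Pi_L}\lambda=1+q^2\Big[\ln\frac{\bar\mu^2}4-1-3\int_0^1\!dt\,(1-t^2)\re\psi\big(\tfrac12+\tfrac i2tq\big)\Big].
\]
For $|q|<1$ this can be written as $\Pi_L=\lambda U(-q^2)$, with
\begin{equation}\label{U}
U(x)=1-Lx-\sum_{j\ge1}\frac{6\,(2-4^{-j})\,\zeta(2j+1)}{(2j+1)(2j+3)}\,x^{j+1}.
\end{equation}

Fix a disc around $q=0$ with radius smaller than $\min(1,2k)$. For small $\lambda$ the integrand of (\ref{static}) has just two singularities in this disc, the poles at $q=\pm im_s$. The screening mass $m_s$ solves $m_s^2=\lambda U(m_s^2)$.

We replace the diameter of the disc by its upper boundary. On the new path the integrand can be expanded in integer powers of $\lambda$. This reproduces the unresummed expansion with its infrared power divergences discarded. The residue at $im_s$ is therefore the sum of all odd orders:
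\begin{equation}\label{odd}
\M_{\rm odd}(k)=-\frac{m_s}{2[1-\lambda U'(m_s^2)]}
\left[1+\frac{4k^2+m_s^2}{2km_s}\arctan\frac{m_s}{2k}\right].
\end{equation}
Its first terms are $-\lambda^{1/2}+\lambda^{3/2}\big(\frac32L-\frac1{12k^2}\big)$. At $L=0$ the next one is $\lambda^{5/2}\big(\frac74\zeta(3)+\frac1{240k^4}\big)$.

\section*{The asymptotic mass at order $g^4$}

In $E$ we now replace $w_l$ by $\pi_l$. The momentum integrals follow from
\begin{align*}
\int\!\frac{d^3q}{(2\pi)^3}\,j_l(qr)j_l(qr')&=\frac{\delta(r-r')}{4\pi r^2},\\
\int\!\frac{d^3q}{(2\pi)^3}\,j_0(qr)\ln Q^2&=-\frac{1+|\Omega|r}{2\pi r^3}\,e^{-|\Omega|r}\qquad(r>0).
\end{align*}
Contact terms at $r=0$, including the one from the constant in $\pi_0$, vanish because $\varphi=O(r^3)$. We sum over $\Omega$ with $\sum_\Omega e^{-2|\Omega|r}=\coth r$ and subtract the vacuum value. The coefficient of $\lambda$ in $E$ is
\begin{equation}\label{E1}
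E_1=-\int_0^\infty\!dr\left\{\varphi\left[\frac{3h\coth r}{r^2}+\frac{2\coth r}{r^3}
+\frac{\csch^2r}{r^2}-\frac3{r^4}\right]-\frac12\right\}.
\end{equation}
The subtracted $\frac12$ comes from the product of $r/6$ in $h$ and $r$ in $\varphi$ at $\Omega=0$. It corresponds to the term $\int dq/q^2$, which vanishes on the deformed path.

For $C$ we first take $\omega>0$ and then continue to $\Gamma$. The variable $q$ runs from $q_-=\sqrt{\omega^2+m^2}$ to $y$, and
\begin{multline}\label{qint}
\int_{q_-}^y\!dq\,q\,\big[4j_0(qr)-2P_2(y/q)j_2(qr)\big]\\
=6\,\frac{\cos q_-r-\cos yr}{r^2}-3(y^2-q_-^2)\,\frac{j_1(q_-r)}{q_-r}.
\end{multline}
This has to be integrated against $\lambda h(r)e^{-\Omega r}$, where now $\Omega=-i\omega$. As $m\to0$, the term $r/6$ of $h$ gives
\[
\frac\lambda2\ln\frac{4kp}{m^2}-\frac{\lambda kp}{\Omega^2}\Big[\ln\frac{4\Omega^2}{m^2}-2\Big].
\]
In the term $\bar h$ we can set $q_-=\omega$. We then use $e^{ix}j_1(x)/x=2\int_0^1dt\,t(1-t)e^{2itx}$ together with (\ref{psi}). Adding the vacuum polarization, we find
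\begin{multline}\label{I}
\frac{I(\omega)}\lambda=3\int_0^\infty\!\frac{dr}{r^2}\,\bar h\,(1-e^{-2ikr})(1-e^{2ipr})\\
+\left[\frac12\ln\frac{4kp}{m^2}+4kp\Big(\frac83+\ln\frac{\bar\mu^2}{4kp}\Big)\right]+kp\,X(\Omega),
\end{multline}
where $X(\Omega)=\chi(\Omega)-\Omega^{-2}\ln(8/\lambda)$ and
\begin{equation}\label{chi}
\chi(\Omega)=\frac{2(1-\ln\Omega)}{\Omega^2}
+24\int_0^1\!dt\,t(1-t)\big[\psi(\tfrac12+t\Omega)-\ln t\Omega\big].
\end{equation}

The $\omega$ integral is done by residues. Above $\Gamma$, the function $N$ has poles at $\omega=ij$ with residue $1/2\pi$, and at $p=i(j-\frac12)$ with residue $-1/2\pi$, where $j\ge1$. We treat the three terms of (\ref{I}) in turn. The results involve Glaisher's constant, $\ln A=\frac1{12}-\zeta'(-1)$, and the functions
\begin{equation}\label{F}
\begin{gathered}
F_0=\im\ln\Gamma(1+ik),\qquad F_1=\re\zeta'(-1,1+ik),\\
F_2=\im\big[\zeta'(-2,1+ik)+\zeta'(-2,\tfrac12+ik)\big].
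\end{gathered}
\end{equation}
The prime on the Hurwitz zeta function refers to its first argument.

For the first term we need
\[
\int_\Gamma d\omega\,Ne^{2ipr}=\frac i2\big[e^{2ikr}(\coth r-1)-\csch r\big],\qquad
\int_\Gamma d\omega\,N=-k-\frac i2 .
\]
Combining its contribution with $E_1$ gives
\begin{equation}\label{B1}
B_1=E_1+\frac32\int_0^\infty\!\frac{dr}{r^2}\,\bar h
\left[1-\cos2kr-\frac{\sin2kr}{2k}\tanh\frac r2\right].
\end{equation}
These integrals converge. To evaluate them term by term, we insert $(2r)^\epsilon/\Gamma(1+\epsilon)$, continue in $\epsilon$, and keep the finite part at $\epsilon=0$. Pure powers then integrate to zero. A total derivative $d\phi/dr$ gives minus the constant term of the Laurent series of $\phi$ at $r=0$. Finally,
\begin{equation}\label{fp}
\fp\frac{dr}{r^{1+j}}\,e^{-2zr}=\frac{(-2z)^j}{j!}\Big(\sum_{i=1}^j\frac1i-\ln z\Big).
\end{equation}
Summing over $z,z+1,\dots$ turns $z^j$ into $\zeta(-j,z)$ and $-z^j\ln z$ into $\zeta'(-j,z)$.

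After integration by parts, the terms of (\ref{B1}) without a trigonometric factor are
\[
\frac16+\fp dr\left[\frac{9\csch r}{2r^2}+\frac{2\coth r}{r^2}-\frac{\coth r-1}2\right]
=\frac16-\ln A+\frac34\ln2-\frac\gamma2 .
\]
In the remaining terms we use $\tanh\frac r2=\coth r-\csch r$ and integrate the cosine by parts. The products $\coth r\csch r$ cancel, leaving
\[
-\frac14+\fp dr\,\frac{\sin2kr}{4k}\left[\frac{\coth r}{r}+\frac{5\csch^2r}{r^2}
+\frac{\coth r-9\csch r}{r^3}+\frac3{r^4}\right].
\]
One more integration by parts removes $\csch^2r$ and gives
\begin{multline*}
\frac7{12}-\frac{5k^2}3+\frac52\fp dr\,\frac{\coth r\cos2kr}{r^2}\\
+\fp dr\,\frac{\sin2kr}{4k}\left[\frac{\coth r}r-\frac{9(\coth r+\csch r)}{r^3}+\frac3{r^4}\right].
\end{multline*}
By (\ref{fp}), the cosine integral equals $\frac13-4F_1-2k^2-\pi k$. The three terms of the sine integral are
\[
\frac\pi{8k}-\frac{F_0}{2k},\qquad
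\frac{9F_2}k+9k^2+\frac{9\pi k}4-\frac98,\qquad
k^2\Big(\ln k-\frac{11}6\Big).
\]
Altogether,
\begin{multline}\label{B1res}
B_1=\frac{11}{24}-\ln A+\frac34\ln2-\frac\gamma2+k^2\ln k+\frac{k^2}2\\
-\frac{\pi k}4+\frac\pi{8k}-\frac{F_0}{2k}-10F_1+\frac{9F_2}k .
\end{multline}

For the second term of (\ref{I}) we start from
\[
\int_\Gamma d\omega\,N\,(-ip)^{-\sigma}=i\big[\zeta(\sigma,1-ik)-\zeta(\sigma,\tfrac12)\big].
\]
This follows from the residues for $\re\sigma>1$ and holds for all $\sigma$ by continuation. Expanding around $\sigma=0$ and $\sigma=-1$ gives
\begin{gather*}
\re\int_\Gamma d\omega\,N\ln p=\frac\pi4-F_0,\qquad
\re\int_\Gamma d\omega\,Np=\frac18-\frac{k^2}2,\\
\re\int_\Gamma d\omega\,Np\ln p=F_1-\zeta'(-1,\tfrac12)+\frac{\pi k}4,
\end{gather*}
with $\zeta'(-1,\frac12)=-\frac12\zeta'(-1)-\frac1{24}\ln2$. From the vacuum polarization term we subtract its value at $T=0$, where $N=-1$ for $0<p<k$ and $N=0$ elsewhere. The contribution to $C/\lambda$ is
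\begin{multline}\label{B2}
B_2=\frac14\ln\frac{16k^2}{m^2\bar\mu^2}-\frac7{12}-\ln A+\frac{\ln2}{12}+k^2\ln k-\frac{k^2}2\\
+\frac{\pi k}2-\frac\pi{16k}+\frac{F_0}{4k}+2F_1 .
\end{multline}

For the third term we need the behavior of $X$ at large $\Omega$. The integral in (\ref{chi}), including its prefactor, equals
\[
-6\int_0^\infty\!dr\,\bar h\left[\frac{1+e^{-2\Omega r}}{(\Omega r)^2}-\frac{1-e^{-2\Omega r}}{(\Omega r)^3}\right].
\]
Applying (\ref{fp}), with $\bar h\simeq-r/6$ in the terms that contain an exponential, we get
\begin{equation}\label{Xas}
X(\Omega)=-\frac{\ln\Omega+L_0}{\Omega^2}+O(\Omega^{-3}),\qquad L_0=\ln\frac{16}\lambda-12\ln A .
\end{equation}
Thus $pX\to0$ when $\Gamma$ is shifted upwards in integer steps. The contribution to $C/\lambda$ is the convergent series
\begin{equation}\label{D}
\D[X]=\frac12\sum_{j\ge1}\Big[jX(j)-(j-\tfrac12)\re X(j-\tfrac12+ik)\Big].
\end{equation}
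In particular, the series for the digamma function gives $\D[\Omega^{-2}]=\frac12\gamma+\frac12\partial_k[k\re\psi(\frac12+ik)]$.

\section*{Momentum dependence through order $g^5$}

Adding (\ref{odd}) and $\lambda(B_1+B_2+\D[X])$ to the leading term, we arrive at
\begin{equation}\label{main}
\boxed{\begin{aligned}
\frac{M_\infty^2(k)}{g^2C_FT^2}={}&\frac14-\lambda^{1/2}
+\lambda\Big[a(k)\ln\frac8\lambda+b(k)-\frac L4\Big]\\
&+\lambda^{3/2}\Big[\frac{3L}2-\frac1{12k^2}\Big]+O(\lambda^2\ln^2\lambda)
\end{aligned}}
\end{equation}
for any fixed momentum $k>0$, measured in units of $2\pi T$. The coefficient functions are
\begin{align}
a(k)={}&\frac14-\frac\gamma2-\frac12\frac{d}{dk}\big[k\re\psi(\tfrac12+ik)\big],\label{a}\\
b(k)={}&\Big(\frac12+2k^2\Big)\ln k+\frac{\pi k}4+\frac\pi{16k}-\frac38-2\ln A+\frac{11}6\ln2\nonumber\\
&-\frac{F_0}{4k}-8F_1+\frac{9F_2}k+\D[\chi],\label{b}
\end{align}
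with $\chi$, $F_i$ and $\D$ defined in (\ref{chi}), (\ref{F}) and (\ref{D}).

The first two terms of (\ref{main}) give the known result $g^2C_F(T^2/4-T\hat m_D/2\pi)$ \cite{BIR,CH1}. The terms containing $L$ cancel the running $d\ln g^2/d\ln\bar\mu^2=\lambda$ of these two, as they must.

The constants in (\ref{B1res}) can be tested at $k\to0$. Since $r^{-1}\bar h\tanh\frac r2$ is the derivative of $r^{-1}\tanh\frac r2$, Eq.~(\ref{B1}) gives directly $B_1=\frac\pi{8k}+\frac34+o(1)$. The same value follows from (\ref{B1res}), where $F_0/k\to-\gamma$, $F_1\to\frac1{12}-\ln A$ and $F_2/k\to\frac18-\ln A-\frac1{12}\ln2$.

At large $k$, Stirling's expansion shows that all positive powers of $k$ cancel in (\ref{b}). The terms other than $\D[\chi]$ grow as $\frac13\ln k$. Replacing the sum over half-integers by an integral and using (\ref{Xas}), we find that $\D[X]$ grows as $-\frac14\ln^2k-\frac12(L_0+1)\ln k$. Hence
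\begin{equation}\label{largek}
a\ln\frac8\lambda+b=-\frac14\ln^2k-\Big(\frac{L_0}2+\frac16\Big)\ln k+O(k^0).
\end{equation}
At order $g^4$ the asymptotic mass therefore does not approach a constant.

Unitarity provides an independent check of (\ref{largek}). For $k\gg T$ the mass shift is a thermal average of forward scattering amplitudes. Consider scattering off a thermal quark at squared center-of-mass energy $\hat s$. With the momentum transfer $\tau$ cut off at $m^2$, as required by (\ref{coll}), the imaginary part of the amplitude is a color factor times
\[
\frac{g^4}{8\pi\hat s}\int_{m^2}^{\hat s}\!d\tau\,\frac{\hat s^2+(\hat s-\tau)^2}{\tau^2}
\simeq\frac{g^4}{8\pi}\Big[\frac{2\hat s}{m^2}-2\ln\frac{\hat s}{m^2}-1\Big].
\]
The corresponding crossing-even amplitude has real part $(g^4/4\pi^2)(l^2+l)$ plus a constant, where $l=\ln(\hat s/m^2)$. Summed over targets, it contributes $-\frac\lambda4(l^2+l)$ to $\M$, and the thermal mean of $l$ is $\ln k+L_0$. In addition, the annihilation channel supplies $\frac1{12}$ of the leading $\frac14$. Its coupling runs with $\hat s$, which adds $\frac\lambda{12}\ln k$. The sum reproduces both logarithms in (\ref{largek}).

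\section*{The HTL approximation and the entropy}

The sum rule also applies when the gluon line in (\ref{trace}) is an HTL propagator. One sets $h=r/6$ and omits the vacuum polarization. Then $U=1$ in (\ref{odd}), and (\ref{E1}) reduces to $\frac\pi{8k}-\frac\gamma2-\frac{F_0}{2k}$. In (\ref{I}) only $\frac12\ln(4kp/m^2)$ and the elementary part of $X$ remain. The result has the form (\ref{main}) with $L=0$, with the same $a(k)$, and with $b$ replaced by
\begin{equation}
\hat b(k)=\frac14\ln k-\frac\gamma2+\frac\pi{16k}-\frac{F_0}{4k}
+\D\Big[\frac{2(1-\ln\Omega)}{\Omega^2}\Big].
\end{equation}
At the FAC-m scale we thus have
\begin{equation}\label{diff}
\M-\M_{\rm HTL}=\lambda\,\big[b(k)-\hat b(k)\big]+O(\lambda^2\ln^2\lambda).
\end{equation}
With this scale, HTL resummation gives the terms of order $g^3$, $g^4\ln g$ and $g^5$ correctly at every hard momentum. This supports analytically the choice of scale made in \cite{BIRR}. Adding the explicit function in (\ref{diff}) makes the resummed mass exact through order $g^5$. The correction grows at large $k$, where $\hat b\simeq-\frac12\ln^2k$ is twice the true double logarithm.

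The quark entropy (\ref{Sq}) is ${\cal S}_q=-2\pi^2N_gT^3\lambda\langle\M\rangle$, where $N_g=N_c^2-1$ and
\[
\langle\M\rangle=-24\int_0^\infty\!dk\,k^2f'(k)\,\M(k).
\]
The expansion (\ref{main}) fails for $k\lesssim\lambda^{1/2}$. Because of the weight $k^2dk$, this region affects the average only at order $\lambda^2$, up to logarithms. One has $\langle k^{-2}\rangle=12$.

To average $a$, we read off from (\ref{I}) that
\[
a=-\frac1{2k}\re\int_\Gamma d\omega\,N\Big(\frac12+\frac{kp}{\omega^2}\Big).
\]
This is even in $k$, so the average can be extended to the whole real axis. We use $f'(k)N=n'(\omega)[f(k)-f(p)]$. The bracket is even in $k+\omega/2$, and its zeroth and second moments in that variable are $\omega$ and $\omega(1+\omega^2)/12$. Therefore
\[
\langle a\rangle=-\int_\Gamma d\omega\,n'(\omega)\big(\omega^2+\tfrac14\big)=\frac16-\frac14=-\frac1{12}.
\]
The averaged mass, previously known analytically to order $g^3$, becomes
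\begin{equation}\label{avg}
\langle\M\rangle=\frac14-\lambda^{1/2}+\lambda\Big[\langle b\rangle-\frac1{12}\ln\frac8\lambda-\frac L4\Big]
+\lambda^{3/2}\Big[\frac{3L}2-1\Big]+\dots,
\end{equation}
where the pure number $\langle b\rangle$ is a convergent integral of (\ref{b}).

The odd orders of the total entropy follow in the same way as (\ref{odd}). Parwani \cite{Parwani} observed that the odd orders of the pressure are all contained in the static ring sum, $-\frac12N_gT\int\frac{d^3q}{(2\pi)^3}\ln(1+\Pi_L/q^2)$, and suggested that they might be found in closed form. After an integration by parts, our contour deformation picks up the single residue $N_gTm_s^3/12\pi$. Lagrange inversion of $m_s^2=\lambda U(m_s^2)$ then gives
\begin{equation}
P_{\rm odd}=2\pi^2N_gT^4\sum_{j\ge0}\frac{\lambda^{j+3/2}}{(2j+3)\,j!}\,
\frac{d^j}{dx^j}\,U(x)^{j+3/2}\Big|_{x=0},
\end{equation}
which converges for small $\lambda$. We differentiate with respect to $T$ at fixed $\bar\mu$ and then set $L=0$:
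\begin{equation}\label{Sodd}
{\cal S}_{\rm odd}=2\pi^2N_gT^3\Big[\frac43\lambda^{3/2}+\lambda^{5/2}-\frac75\zeta(3)\lambda^{7/2}+\dots\Big].
\end{equation}
The first two terms agree with the pressure quoted in Eq.~(11) of \cite{GKV}. The third, together with the even orders given there, completes the large-$N_f$ entropy through order $g^7$.

Comparing (\ref{avg}) with (\ref{Sodd}) shows that, at the FAC-m scale, the whole $g^5$ term of the entropy comes from the term $-1/(12k^2)$ in the quark mass. This term is absent from the constant mass of order $g^3$, and it is kept by the momentum-dependent HTL resummation.

These results are expansions at weak coupling, and we have not tested numerically how far in $\geff$ they remain accurate. For QCD at small $N_f$ they provide only the terms with the highest power of $N_f$. The nonabelian terms of order $g^4$, which involve the magnetic scale \cite{GMSS,GSSW}, remain to be completed. Equations (\ref{main}) and (\ref{largek}) give a finite result against which such a calculation can be checked.

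\begin{thebibliography}{99}
\bibitem{BIR} J.-P.~Blaizot, E.~Iancu and A.~Rebhan, Phys.\ Rev.\ D {\bf 63} (2001) 065003.
\bibitem{Largenf} G.~D.~Moore, JHEP {\bf 10} (2002) 055; A.~Ipp, G.~D.~Moore and A.~Rebhan, JHEP {\bf 01} (2003) 037.
\bibitem{BIRR} J.-P.~Blaizot, A.~Ipp, A.~Rebhan and U.~Reinosa, \emph{The entropy of hot QCD at large $N_f$: Successfully testing weak coupling techniques}, arXiv preprint (October 2005); \emph{Asymptotic thermal quark masses and the entropy of QCD in the large-$N_f$ limit}, hep-ph/0509052.
\bibitem{CH1} S.~Caron-Huot, \emph{On supersymmetry at finite temperature}, arXiv:0808.0155.
\bibitem{photon} J.~Ghiglieri et al., \emph{Next-to-leading order thermal photon production in a weakly coupled quark-gluon plasma}, arXiv:1302.5970, Appendix B.4.
\bibitem{GMSS} J.~Ghiglieri, G.~D.~Moore, P.~Schicho and N.~Schlusser, \emph{The force-force-correlator in hot QCD perturbatively and from the lattice}, arXiv:2112.01407.
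\bibitem{GSSW} J.~Ghiglieri, P.~Schicho, N.~Schlusser and E.~Weitz, \emph{The force-force correlator at the hard thermal scale of hot QCD}, arXiv:2312.11731.
\bibitem{Ekstedt} A.~Ekstedt, \emph{Propagation of gauge fields in hot and dense plasmas at higher orders}, arXiv:2304.09255.
\bibitem{Hataei} A.~Hataei, \emph{Hard-region fermion self-energy and fermion--photon vertex in thermal QED through two loops}, arXiv:2606.27137.
\bibitem{GKV} A.~Gynther, A.~Kurkela and A.~Vuorinen, \emph{The $N_f^3g^6$ term in the pressure of hot QCD}, arXiv:0909.3521.
\bibitem{CH2} S.~Caron-Huot, Phys.\ Rev.\ D {\bf 79} (2009) 065039, arXiv:0811.1603.
\bibitem{AZ} P.~Arnold and C.~Zhai, Phys.\ Rev.\ D {\bf 50} (1994) 7603; {\bf 51} (1995) 1906.
\bibitem{Parwani} R.~R.~Parwani, \emph{The free energy of hot QED at fifth order}, hep-ph/9406318.
\end{thebibliography}

\end{document}
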